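# Two-sided bounds on global causality in linearized fluid flows

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper develops two-sided bounds on the global causality matrix of Linear Operator Causality Analysis (LOCA), which is the discounted time integral of the entrywise modulus of the matrix exponential. The existing bound is one-sided, can be arbitrarily loose, and needs a discount rate that diverges under grid refinement. We show that a weighted sum over finitely many time horizons gives every entry to relative accuracy $\varepsilon$, for every discount rate above the spectral abscissa and regardless of non-normality. For $n$ states and a ratio $\kappa$ between the slowest and fastest time scales, about $n\varepsilon^{-2}\log\kappa$ random horizons suffice for a given operator. A single set of about $n\varepsilon^{-2}\log^2\kappa$ horizons serves all such operators at once, and at fixed accuracy this number is optimal up to powers of $\log n$ and $\log\log\kappa$. It follows that global causality, and hence the peak-to-peak gain of a linear system, has a fully polynomial randomized approximation scheme. Computing it to many digits is shown to be #P-hard. We also give a Gramian formula accurate to a factor $\sqrt{8n}$, compared with $2n$ for the classical Hankel bounds. The results are applied analytically to linearized Couette flow.

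## 1 Introduction

Disturbances in a shear flow evolve through fast viscous decay, convection, and slow non-normal growth. Which variable appears to drive which therefore depends on the time horizon that is examined, and it is useful to have a measure of influence that accounts for all horizons together.

Causal influence has been quantified through prediction by Granger [1], through information transfer by Schreiber [2], and through the response to prescribed variations by Smirnov [3]. Srivastava et al. [4] developed the last viewpoint for linearized flows under the name LOCA. They measured influence by the entries of $e^{\mathbf At}$, and bounded the discounted integral of their magnitude by $(\alpha\mathbf I-|\mathbf A|)^{-1}$.

In control theory, each such integral is the peak-to-peak gain of a scalar system. Boyd and Doyle [5] and Glover et al. [6] enclosed this gain using Hankel singular values, to within a factor $2n$. Abedor et al. [7] bounded it with invariant ellipsoids, and Abdelraouf et al. [8] reduced the conservatism of that approach for stiff systems by lifting. Balakrishnan and Boyd [9], Kim and Hagiwara [10] and Volkova et al. [11] reached arbitrary accuracy by following the response on a uniform time grid and bounding the tail. The work in such methods generally grows at least in proportion to the ratio of time scales. For the related transient peak $\sup_t\|e^{\mathbf At}\|$, Li and Zhou [12] recently showed that an upper bound within a factor $n^{1/2-\varepsilon}$ is NP-hard to obtain.

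Random sampling of norms has been studied separately. Rudelson and Vershynin [13] showed that few samples preserve the $L^2$ norms of all sparse Fourier sums. Dai and Temlyakov [14] and Dai et al. [15] treated $L^p$ norms with $1\le p\le2$, for finite dictionaries satisfying a Riesz condition. That condition fails for non-normal dynamics, whose modes can nearly cancel. Chen and Price [16] and Erdélyi et al. [17] used pointwise bounds on sums with arbitrary real frequencies to design sampling densities in $L^2$. Bhattacharyya et al. [18] gave randomized approximation schemes for total variation distances between finite probabilistic models, which are also exponentially long sums of absolute values.

Here we bound global causality from both sides, with a guaranteed relative error and a number of horizons that depends only logarithmically on the ratio of time scales. To our knowledge, this is the first approximation scheme for the peak-to-peak gain whose cost is polynomial in the length of the input. We also establish limits on how far the number of horizons and the dependence on accuracy can be improved.

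The paper proceeds as follows. Section 2 states the bounds. Section 3 derives them through connections with Hankel operators, quadrature, sampling discretization, counting problems and Gramians. Section 4 considers estimates from data, Sect. 5 treats Couette flow, and Sect. 6 concludes.

## 2 Definitions and quantification of global causality

Consider $\dot{\mathbf u}=\mathbf A\mathbf u$ with $\mathbf A\in\mathbb C^{n\times n}$ and $n\ge2$. Let the discount rate $\alpha$ exceed the real part of every eigenvalue of $\mathbf A$, and put $\mathbf B=\mathbf A-\alpha\mathbf I$. For a stable flow we may take $\alpha=0$. Following [4], the quantity of interest is

$$\mathbf C_\alpha=\int_0^\infty e^{-\alpha t}|e^{\mathbf At}|\,dt=\int_0^\infty|e^{\mathbf Bt}|\,dt. \tag{1}$$

Moduli and inequalities of matrices are entrywise. We choose $a,b>0$ so that the eigenvalues of $\mathbf B$ lie in

$$\Omega=\{\lambda:\operatorname{Re}\lambda\le-a,\ |\lambda|\le b\},\qquad \kappa=b/a. \tag{2}$$

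Nothing is assumed about eigenvectors, multiplicities or eigenvalue separation. Outside Sect. 5, all implied constants are absolute.

### 2.1 The cancellation-free bound

The bound of [4] is $\mathbf C_\alpha\le\mathbf M_\alpha=(\alpha\mathbf I-|\mathbf A|)^{-1}$, for $\alpha$ larger than the spectral radius $\rho(|\mathbf A|)$. Its limitations can be seen from

$$\mathbf A^{(1)}=\begin{bmatrix}-1&\omega\\-\omega&-1\end{bmatrix},\qquad
\mathbf A^{(2)}=\begin{bmatrix}0&0&0&0\\1&0&0&0\\1&0&0&0\\0&1&d-1&0\end{bmatrix},$$

with $\omega>0$ and $0\le d\le1$. For $\mathbf A^{(1)}$, the integral (1) converges when $\alpha>-1$, but the bound requires $\alpha>1+\omega$. For $\mathbf A^{(2)}$, we have $[\mathbf C_\alpha]_{41}=d/\alpha^3$ and $[\mathbf M_\alpha]_{41}=(2-d)/\alpha^3$. The overestimate is thus unbounded as $d\to0$.

### 2.2 A two-sided global causality bound

For $0<\eta<1$, define the window of horizons

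$$W(\eta)=\left[\frac{\eta}{9nb},\ \frac2a\log\frac{10^n}{\eta}\right]. \tag{3}$$

Given a tolerance $0<\varepsilon\le1/2$, write $W=W(\varepsilon/4)=[\tau_-,\tau_+]$. Its logarithmic length $L=\log(\tau_+/\tau_-)$ is of order $\log(n\kappa/\varepsilon)$. For horizons $t_1,\dots,t_N\in W$, set

$$\widehat{\mathbf C}_\alpha=\frac LN\sum_{k=1}^N t_k\,e^{-\alpha t_k}\,|e^{\mathbf At_k}|. \tag{4}$$

Our main result is the bound

$$(1-\varepsilon)\,\mathbf C_\alpha\le\widehat{\mathbf C}_\alpha\le(1+\varepsilon)\,\mathbf C_\alpha, \tag{5}$$

which holds in each of the following senses.

**(i) Geometric horizons.** Suppose that all eigenvalues of $\mathbf B$ satisfy $|\operatorname{Re}\lambda|\ge\zeta|\lambda|$ with $\zeta>0$. Then Eq. (5) holds for $t_k=\tau_-e^{(k-1/2)L/N}$ whenever

$$N\ge13\,nL/(\zeta\varepsilon).$$

**(ii) Random horizons.** Let the $\log t_k$ be independent and uniform on $[\log\tau_-,\log\tau_+]$. For each $\mathbf B$ with spectrum in $\Omega$, Eq. (5) holds with probability at least $1-\delta$ whenever

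$$N\ge9\,nL\,\varepsilon^{-2}\log(2n^2/\delta).$$

**(iii) Universal horizons.** There is an absolute constant $c_0$ such that, if the horizons are drawn as in (ii) and

$$N\ge c_0\,nL^2\varepsilon^{-2}\log^3(nL/\varepsilon),$$

then with probability at least $0.99$, Eq. (5) holds simultaneously for every $n\times n$ matrix $\mathbf B$ with spectrum in $\Omega$.

When Eq. (5) holds, an entry of $\widehat{\mathbf C}_\alpha$ vanishes if and only if the corresponding response vanishes for all time. The count in (iii) is nearly optimal, even if arbitrary weights are allowed.

**(iv) Necessary number of horizons.** Suppose that $t_k\ge0$ and $w_k>0$ satisfy $\tfrac12\mathbf C_\alpha\le\sum_{k=1}^Nw_k|e^{\mathbf Bt_k}|\le2\mathbf C_\alpha$ for every $n\times n$ matrix $\mathbf B$ with spectrum in $\Omega$. Then, for an absolute constant $c_1>0$,

$$N\ge c_1\,n\,\frac{\log^2(n\kappa)}{\log^2n}.$$

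### 2.3 Attainable accuracy

Now let the stable matrix $\mathbf B$ have rational real and imaginary parts, written in binary. The ratio $\kappa$ can be exponentially large in the length of this input.

**(v) Approximation in polynomial time.** A matrix satisfying Eq. (5) can be computed, with probability at least $1-\delta$, in time polynomial in the input length, $1/\varepsilon$ and $\log(1/\delta)$.

**(vi) Hardness of high precision.** Computing one off-diagonal entry of $\mathbf C_\alpha$ to relative error $2^{-p}$, with $p$ given in unary, is #P-hard under polynomial-time Turing reductions. This holds even for real stable $\mathbf A$ and $\alpha=0$.

Thus $1/\varepsilon$ cannot be replaced by $\log(1/\varepsilon)$ in (v), unless every counting problem in #P has a randomized polynomial-time algorithm.

### 2.4 A Gramian bound

A coarser bound needs neither random horizons nor a damping ratio. For a source $j$ and $s>0$, put $\mathbf X_{-1}=\mathbf e_j\mathbf e_j^*$ and solve the Lyapunov equations

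$$(\mathbf B-s\mathbf I)\mathbf X_l+\mathbf X_l(\mathbf B-s\mathbf I)^*=-\mathbf X_{l-1},\qquad l=0,1,2,3. \tag{6}$$

**(vii) Closed-form enclosure.** The matrix with entries $U_{ij}=\int_0^\infty\sqrt{24\,[\mathbf X_3(s)]_{ii}}\,ds$ satisfies

$$\mathbf C_\alpha\le\mathbf U\le\sqrt{8n}\;\mathbf C_\alpha. \tag{7}$$

## 3 Connections with other methods and derivation of the bounds

We say that a function $h$ on $[0,\infty)$ has *order at most $m$* if its Laplace transform $H$ is a strictly proper rational function with at most $m$ poles, counted with multiplicity, all in the open left half-plane. We write $\|h\|_1=\int_0^\infty|h|\,dt$ and $g(t)=t\,h(t)$.

Each entry $h=[e^{\mathbf Bt}]_{ij}$ has order at most $n$ and poles in $\Omega$. Conversely, any such $h\neq0$ can be written as $\mathbf c^Te^{\mathbf\Lambda t}\mathbf d$, where $\mathbf\Lambda$ is $n\times n$ with spectrum in $\Omega$. Take a basis whose first vector is $\mathbf d$ and in which all but one vector lie in the kernel of $\mathbf c^T$. In this basis $h$ is a multiple of an entry of the matrix exponential, and the entry is off-diagonal if $h(0)=0$. We may therefore work with scalar functions throughout.

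### 3.1 Connection with Hankel operators and derivation of a response envelope

We begin with classical facts about Hankel operators [5, 6, 19], including their short proofs. If $h$ has order at most $m$, the operator on $L^2(0,\infty)$ with kernel $h(t+s)$ has rank at most $m$. Its singular value decomposition reads

$$h(t+s)=\sum_{l}\sigma_l\,\phi_l(t)\,\psi_l(s),\qquad\|\phi_l\|_2=\|\psi_l\|_2=1, \tag{8}$$

with continuous, exponentially decaying $\phi_l$ and $\psi_l$. Put $\nu=\sum_l\sigma_l$. Plancherel's theorem and the formula for the Hilbert–Schmidt norm give

$$\sigma_l\le\sup_\omega|H(i\omega)|\le\|h\|_1,\qquad \frac{\nu^2}{m}\le\sum_l\sigma_l^2=\int_0^\infty|g|^2\,\frac{dt}t. \tag{9}$$

Setting $s=t$ in Eq. (8) gives $\|h\|_1\le2\nu$. The classical enclosure is $\sigma_1\le\|h\|_1\le2\nu\le2m\sigma_1$.

Integrating Eq. (8) along a line on which $t+s$ is constant gives $g=\sum_l\sigma_l\,\phi_l*\psi_l$. The Fourier transform $\hat g(\omega)=-H'(i\omega)$ therefore satisfies, by the Cauchy–Schwarz inequality and Plancherel's theorem,

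$$\sup_t|g(t)|\le\frac1{2\pi}\int_{-\infty}^\infty|\hat g|\,d\omega\le\nu. \tag{10}$$

We next continue $H$ into the left half-plane by the usual Bernstein–Walsh argument. Let $h$ have order at most $n$, poles $\lambda_l\in\Omega$, and $\|h\|_1\le1$. The product $\beta(s)=\prod_l(s+\bar\lambda_l)/(s-\lambda_l)$ has modulus one on the imaginary axis. The function $H/\beta$ is analytic in the closed left half-plane and vanishes at infinity, so $|H|\le|\beta|$ there. In the right half-plane, $|H|\le1$. Since $s+\bar\lambda_l=s-\lambda_l+2\operatorname{Re}\lambda_l$, we have everywhere

$$|H(s)|\le\prod_l\left(1+\frac{2|\operatorname{Re}\lambda_l|}{|s-\lambda_l|}\right). \tag{11}$$

On the circle $|s|=3nb$, each factor is at most $1+1/n$. The maximum principle outside this circle gives

$$|sH(s)|\le9nb\qquad\text{for }|s|\ge3nb. \tag{12}$$

Letting $s\to\infty$ shows that $|h(0)|\le9nb$. The same applies to each translate $h(t+\cdot)$, so $|h(t)|\le9nb$ for all $t\geq0$.

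On the line $\operatorname{Re}s=-a/2$, we have $|s-\lambda_l|\ge|\operatorname{Re}\lambda_l|/2$, so $|H|\le5^n$. Equations (9) and (10), applied to $e^{at/2}h$, give $e^{at/2}|g(t)|\le n5^n\le10^n$. Applied to $h$ itself, they give $|g|\le n$. We arrive at the envelope

$$|g(t)|\le\min\{9nbt,\ n,\ 10^ne^{-at/2}\}. \tag{13}$$

By the definition (3), it follows that

$$|g|\le\eta\ \text{ outside }W(\eta),\qquad\int_{(0,\infty)\setminus W(\eta)}|g|\,\frac{dt}t\le2\eta. \tag{14}$$

To prove Eq. (5), it therefore suffices to show that, for $\|h\|_1\le1$,

$$\mathcal E(g):=\left|\frac LN\sum_{k=1}^N|g(t_k)|-\int_W|g|\,\frac{dt}t\right|\le\frac\varepsilon2. \tag{15}$$

### 3.2 Connection with quadrature and derivation of (i) and (ii)

For (i), we prove an $L^1$ inequality of the Bernstein type familiar for real exponents [20]. Let $|y|\le\zeta/2$. Then

$$-\operatorname{Re}(e^{iy}\lambda_l)\ge|\operatorname{Re}\lambda_l|-|y||\lambda_l|\ge|\operatorname{Re}\lambda_l|/2,$$

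so $h(e^{iy}t)$ has order at most $n$. By Eq. (11), its transform $e^{-iy}H(e^{-iy}s)$ is bounded by $5^n$ on the imaginary axis. Its $L^1$ norm is therefore at most $2n5^n\le10^n$.

Let $G(z)=g(e^z)$. The map $z\mapsto G(\cdot+z)$ is analytic with values in $L^1(\mathbb R)$ on the strip $|\operatorname{Im}z|\le\zeta/2$. Its norm at height $y$ equals $\int_0^\infty|h(e^{iy}t)|\,dt$, which is at most $1$ on the real axis and at most $10^n$ throughout the strip. By the three-lines theorem, the norm is at most $10^{2n|y|/\zeta}$. Cauchy's estimate on the circle of radius $\zeta/(2n\log10)$ then gives

$$\int_{-\infty}^\infty|G'(x)|\,dx\le\frac{2e\,n\log10}{\zeta}\le\frac{13n}\zeta. \tag{16}$$

For geometric horizons, $\mathcal E(g)$ is the error of the midpoint rule for $|G|$ with step $L/N$. This is at most half the step times the total variation of $|G|$. Hence $\mathcal E(g)\le13nL/(2N\zeta)\le\varepsilon/2$, proving (i).

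For (ii), the variables $L|g(t_k)|$ are independent and, by Eq. (13), lie in $[0,nL]$. Their mean is $\int_W|g|\,dt/t\le1$, so their variance is at most $nL$. Bernstein's concentration inequality gives

$$\mathbb P\{\mathcal E(g)>\varepsilon/2\}\le2\exp\left(-\frac{N\varepsilon^2/4}{2nL+nL\varepsilon/3}\right)\le2\exp\left(-\frac{N\varepsilon^2}{9nL}\right).$$

A union bound over the $n^2$ entries proves (ii).

### 3.3 Connection with sampling discretization and derivation of (iii)

Let $K$ be the set of all $g=th$ for which $h$ has order at most $n$, poles in $\Omega$, and $\|h\|_1\le1$. Put $Z=\sup_{g\in K}\mathcal E(g)$, which is bounded by Eq. (13). By Markov's inequality, it suffices to show that $\mathbb EZ\le\varepsilon/200$.

We combine Maurey's empirical method with chaining, as in [13], and pass from $L^2$ to $L^1$ by successive refinement, as in [14]. The Hankel inequalities (9) and (10) take the place of the Riesz condition. Ostrovskii [21] makes a related use of shift invariance to control Fourier $\ell^1$ norms without frequency separation.

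First fix the horizons. Put $u_*=\varepsilon/(1000L)$ and $W'=W(u_*)\supset W$. Let $\mu$ be the measure $dt/t$ on $W'$, plus a unit mass at each $t_k$, so that $\mu(W')=N+O(L)$. Let $q=\log_2(\mu(W')+4n)$, and let $\|\cdot\|_*$ be the norm of $L^q(\mu)$. Then

$$\max_k|f(t_k)|\le\|f\|_*\le2\sup_{W'}|f|. \tag{17}$$

In particular, $K$ lies in the ball of radius $2n$ about $0\in K$.

**Covering estimate.** *If $u_*\le u\le2n$ and $g_0\in K$, the set $\{g\in K:\|g-g_0\|_*\le u\}$ can be covered by $\exp(O(nqL/u))$ balls of radius $u/2$ with centers in $K$.*

To see this, let $f=g-g_0$. We have $\int|f|\,dt/t\le2$, and $|f|\le2u$ outside $W'$ by Eq. (14). Splitting according to whether $|f|\le2u$, and using $2^q\ge4n\ge2u$, we obtain

$$\int_0^\infty|f|^2\,\frac{dt}t\le4u+(2u)^{2-q}u^q\le6u.$$

Since $f/t$ has order at most $2n$, Eqs. (9) and (10) give

$$\frac1{2\pi}\int|\hat f|\,d\omega\le V:=\sqrt{12nu}\le5n. \tag{18}$$

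Equation (12) and Cauchy's estimate give $|\hat f(\omega)|\le72nb/\omega^2$ for $|\omega|\ge6nb$. In the Fourier inversion formula for $f$, discard the frequencies beyond a sufficiently large multiple of $nb/u_*$. Round the others to a grid whose spacing is a sufficiently small multiple of $u_*/(n\max W')$. These two steps change $f$ by at most $u_*/16$ on $W'$. They produce a function

$$f_1(t)=\sum_{\omega\in\mathcal D}c_\omega e^{i\omega t},\qquad\sum_\omega|c_\omega|\le V,\qquad\|f-f_1\|_*\le u/8,$$

where the grid $\mathcal D$ does not depend on $f$, and $\log|\mathcal D|=O(L)$.

The function $f_1$ is a convex combination of the $4|\mathcal D|$ functions $\pm2Ve^{i\omega t}$ and $\pm2iVe^{i\omega t}$. Let $f_2$ be the average of $R$ independent draws from this combination. At each $t$, Hoeffding's inequality gives $(\mathbb E|f_1(t)-f_2(t)|^q)^{1/q}=O(V\sqrt{q/R})$. Integrating against $\mu$ and using $\mu(W')^{1/q}\le2$, we find that some outcome has $\|f_1-f_2\|_*\le u/8$, with

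$$R=O(qV^2/u^2)=O(nq/u).$$

There are at most $(4|\mathcal D|)^R=\exp(O(nqL/u))$ possible averages, and each $g$ is within $u/4$ of some $g_0+f_2$. Moving the centers into $K$ at most doubles the radius. This proves the covering estimate.

Now put $u_l=2n2^{-l}$, and let $J=O(\log(nL/\varepsilon))$ be the first index with $u_J\le u_*$. Starting from $K_0=\{0\}$, repeated use of the covering estimate gives $u_l$-nets $K_l\subset K$ for $l\le J$. The logarithms of the successive covering numbers are bounded by a geometric series, so $\log|K_l|=O(nqL/u_l)$.

For $g\in K$, choose $g_l\in K_l$ within $u_l$ of $g$. With $S=\sup_{g\in K}\sum_k|g(t_k)|$, Eq. (17) gives

$$\sum_k\big(|g_l(t_k)|-|g_{l-1}(t_k)|\big)^2\le3u_l\cdot2S. \tag{19}$$

Let $\xi_k$ be independent random signs. For a finite set $F$ of real vectors of Euclidean length at most $r$, one has $\mathbb E\max_{x\in F}|\sum_k\xi_kx_k|\le r\sqrt{2\log(2|F|)}$ [22]. We apply this to the at most $|K_l||K_{l-1}|$ increments at level $l$. The factor $u_l$ cancels, and summing over the levels yields

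$$\mathbb E_\xi\sup_{g\in K}\Big|\sum_k\xi_k|g(t_k)|\Big|\le O\big(J\sqrt{SnqL}\big)+Nu_*. \tag{20}$$

Finally, we average over the horizons. By symmetrization [22], $\mathbb EZ$ is at most $2L/N$ times the expectation of the left side of Eq. (20). Since $S\le(N/L)(1+Z)$, Jensen's inequality gives

$$\mathbb EZ\le O\big(JL\sqrt{nq/N}\big)\sqrt{1+\mathbb EZ}+\varepsilon/500.$$

For $N$ as in (iii) we have $q=O(\log N)$, and the coefficient of the square root is at most $\varepsilon/1000$ once $c_0$ is large enough. Therefore $\mathbb EZ\le\varepsilon/200$, which proves (iii).

### 3.4 Connection with packing and derivation of (iv)

The lower bound uses a volume argument separately at each time scale. Rescale time so that $a=1$ and $b=\kappa$, and write $Q(h)=\sum_kw_k|h(t_k)|$. The hypothesis is that $\tfrac12\|h\|_1\le Q(h)\le2\|h\|_1$ for all $h$ of order at most $n$ with poles in $\Omega$.

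The product of $e^{-t}$ and a nonzero polynomial of degree less than $n$ can vanish at any $n-1$ points, so $N\ge n$. Put $P=216n$. The bound $N\ge n$ proves (iv) when $\kappa<P^8$, and we assume from now on that $\kappa\ge P^8$.

Let $m=\lfloor n/2\rfloor$, $M=\lfloor\sqrt\kappa/8\rfloor$ and $\kappa^{-1/2}\le T\le1/2$. For each $m$-element subset $I$ of $\{1,\dots,M\}$, define

$$h_I(t)=\frac{e^{-t/T}}{mT}\sum_{l\in I}e^{2\pi ilt/T}.$$

The poles lie in $\Omega$, and $\|h_I\|_1\le1$. For $I\ne I'$, the difference $f=h_I-h_{I'}$ has order at most $n$. A nonzero Fourier coefficient of $e^{t/T}f$ on $[0,T]$ shows that $\|f\|_1\ge1/(em)\ge1/(2n)$. Hence $Q(f)\ge1/(4n)$.

Horizons far from $T$ contribute little to $Q(f)$. Applying the hypothesis to $e^{-Pt/T}$ and $e^{-t/(2T)}$, whose poles lie in $\Omega$, gives

$$\sum_{t_k\le T/P}w_k\le\frac{2eT}P,\qquad\sum_{t_k\ge PT}w_ke^{-t_k/T}\le4Te^{-P/2}.$$

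Since $|f|\le(2/T)e^{-t/T}$, these horizons contribute at most $4e/P+8e^{-P/2}\le27/P=1/(8n)$.

Let $N_T$ be the number of horizons in $(T/P,PT)$. In the weighted $\ell^1$ norm on $\mathbb C^{N_T}$, the sample vectors of the $h_I$ have norm at most $2$ and mutual distance at least $1/(8n)$. Comparing volumes gives

$$(1+32n)^{2N_T}\ge\binom Mm\ge(M/m)^m\ge\kappa^{m/4}.$$

Thus $N_T$ is at least a constant times $n\log\kappa/\log n$. The admissible values $T=\tfrac12P^{-2l}$, $l=0,1,\dots$, give disjoint intervals, and their number is at least a constant times $\log\kappa/\log n$. Adding the $N_T$ proves (iv).

### 3.5 Connection with counting problems and derivation of (v) and (vi)

For (v), we check that (ii) can be implemented with polynomially many bits. Solve $\mathbf B^*\mathbf P+\mathbf P\mathbf B=-\mathbf I$ exactly. Take $a=1/(2\operatorname{tr}\mathbf P)$ and $b=\sum_{i,j}(|\operatorname{Re}B_{ij}|+|\operatorname{Im}B_{ij}|)$. Testing the equation on eigenvectors shows that Eq. (2) holds, and $\log\kappa$ is polynomial in the input length.

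The eigenvalues of $\mathbf P=\int_0^\infty e^{\mathbf B^*t}e^{\mathbf Bt}dt$ lie in $[1/(2b),1/(2a)]$, and its quadratic form decreases along trajectories. Hence $\|e^{\mathbf Bt}\|\le\sqrt\kappa$ for $t\ge0$. Each exponential in Eq. (4) is obtained from a Taylor polynomial by $O(L)$ squarings, each of which magnifies a small error by at most $2\sqrt\kappa+1$. Rounding of the horizons is controlled by $|g'|\le(1+b\tau_+)\sqrt\kappa$ on $W$. An absolute error $2^{-p}$ therefore costs time polynomial in $p$, $N$ and the input length.

It remains to bound the nonzero entries from below. We have $\|h\|_1\ge|H(s)|$ for $s=0,\dots,n-1$. These $n$ values can be computed exactly in polynomial time, and they all vanish only if $h=0$. Zero entries are thus recognized exactly, and a polynomial $p$ gives relative error $\varepsilon/2$ for the others. Applying (ii) with tolerance $\varepsilon/2$ proves (v).

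For (vi), we reduce from counting perfect matchings, which is #P-hard [23]. Encoding combinatorial problems in sparse polynomials goes back to Plaisted [24]. Consider a graph with vertices $0,\dots,2k-1$, with $m$ edges and $\mathcal N$ perfect matchings. Put

$$R=k+2,\qquad F(z)=\sum_{\text{edges }\{v,w\}}z^{R^v+R^w},\qquad D=\sum_vR^v.$$

For real $x,y$ of modulus at most $r=1/(2m+2)$, define

$$\chi(\theta)=1+xF(e^{i\theta})+ye^{iD\theta},\qquad\mathcal I(x,y)=\frac1{2\pi}\int_0^{2\pi}|\chi(\theta)|\,d\theta.$$

With $z=e^{i\theta}$, the integrand equals

$$\big(1+xF(z)+yz^D\big)^{1/2}\big(1+xF(1/z)+yz^{-D}\big)^{1/2}.$$

This expression extends $\mathcal I$ analytically to complex $|x|,|y|\le r$, where $|\mathcal I|\le3/2$.

The coefficient of $x^ky$ in $\mathcal I$ is a combination of the constant terms of $F(z)^lF(1/z)^{k-l}z^{-D}$ and of their conjugates. Each exponent in this product has the form $\sum_vd_vR^v$ with $|d_v|<R$, and so vanishes only if all $d_v$ vanish. Since $\sum_vd_v=4(l-k)$, only $l=k$ contributes. The constant term then counts the ordered $k$-tuples of edges that cover each vertex once, of which there are $k!\,\mathcal N$. Consequently

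$$[x^ky]\,\mathcal I=\binom{1/2}{k}k!\;\mathcal N,\qquad\left|\binom{1/2}kk!\right|\ge\frac14. \tag{21}$$

For $0<d\le r/(2k)$, take the divided difference of $\mathcal I$ on $\{0,d,\dots,kd\}\times\{0,d\}$. It is an average of $\partial_x^k\partial_y\mathcal I/k!$ over the enclosing rectangle. By Cauchy's estimates, it differs from the coefficient (21) by $O(k^2d(2/r)^{k+2})$. Errors in the values of $\mathcal I$ are magnified by at most $(2/d)^{k+1}$. Thus $\mathcal N$ is determined by $2k+2$ values of $\mathcal I$, with arguments and accuracy of polynomially many bits.

To obtain these values from a linear system, take positive integers $\omega_1,\omega_2$ and let

$$h(t)=(e^{-t}-e^{-2t})\operatorname{Re}\big[e^{i\omega_2t}\chi(\omega_1t)\big].$$

This function has a real rational realization with $2(m+2)$ damped rotation blocks. Since $h(0)=0$, the change of basis at the start of Sect. 3 makes it a known rational multiple of an off-diagonal entry of $e^{\mathbf At}$, with $\mathbf A$ real, rational and stable.

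Suppose that $\Phi(t,\theta)$ is $2\pi$-periodic in $\theta$ and Lipschitz in $t$, with $|\Phi|,|\partial_t\Phi|\le\gamma e^{-t}$. Freezing the first argument on each period shows that $\int_0^\infty\Phi(t,\omega t)\,dt$ differs from the integral of the $\theta$-average of $\Phi$ by at most $4\pi\gamma/\omega$. Applying this first to the phase $\omega_2t$ and then to $\omega_1t$ gives

$$\|h\|_1=\frac{\mathcal I(x,y)}\pi+O\left(\frac{\omega_1D}{\omega_2}+\frac1{\omega_1}\right).$$

Frequencies with polynomially many bits make this error as small as required. Also $\|h\|_1<1$, so relative accuracy implies absolute accuracy. This proves (vi).

### 3.6 Connection with controllability Gramians and derivation of (vii)

Integration by parts shows that the solutions of Eq. (6) are the time-weighted Gramians

$$\mathbf X_l=\int_0^\infty\frac{t^l}{l!}e^{-2st}e^{\mathbf Bt}\mathbf e_j\mathbf e_j^*e^{\mathbf B^*t}\,dt.$$

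For $h=[e^{\mathbf Bt}]_{ij}$, this gives $U_{ij}=2\int_0^\infty\sqrt{E(s)}\,ds$, where $E(s)=\int_0^\infty t^3e^{-2st}|h|^2dt$.

As in Bernstein's proof of absolute convergence for Fourier series, we apply the Cauchy–Schwarz inequality at each scale:

$$\int_0^\infty t^2e^{-2st}|h|\,dt\le\frac{\sqrt{E(s)}}{2s}.$$

Multiplying by $4s$ and integrating over $s$ gives $\|h\|_1\le U_{ij}$.

In the other direction, $te^{-st}h$ has order at most $2n$. By Eq. (9), $E(s)$ is the sum of the squares of its Hankel singular values, and so

$$\sqrt{E(s)}\le\sqrt{2n}\int_0^\infty te^{-st}|h|\,dt.$$

Integrating over $s$ gives $U_{ij}\le\sqrt{8n}\,\|h\|_1$, which proves Eq. (7).

The classical upper bound $2\nu$ admits no such guarantee. For odd $n$, take $h=e^{-t}\mathcal F(\omega t)$, where $\mathcal F\ge0$ is the Fejér kernel with $n$ harmonics, mean $1$ and maximum $(n+1)/2$. As $\omega\to\infty$ we have $\|h\|_1\to1$, while Eq. (10) gives $\liminf2\nu\ge(n+1)/e$.

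## 4 Global causality from data

Equation (4) uses only finite-time propagators. Suppose that $\mathbf G_k$ is an estimate of $e^{\mathbf At_k}$, obtained for example by dynamic mode decomposition at lag $t_k$, as in [4]. Let $\widetilde{\mathbf C}_\alpha$ be the sum (4) formed from these estimates. Whenever Eq. (5) holds, the triangle inequality gives

$$|\widetilde{\mathbf C}_\alpha-\mathbf C_\alpha|\le\varepsilon\,\mathbf C_\alpha+\frac LN\sum_kt_ke^{-\alpha t_k}\,|\mathbf G_k-e^{\mathbf At_k}|.$$

By (iii), the horizons can be fixed before the operator is known. They remain valid in any coordinates, including POD and balancing coordinates. They are also valid for every model of dimension at most $n$ whose shifted spectrum lies in $\Omega$, even one fitted to data recorded at those same horizons.

## 5 Application: linearized Couette flow

We consider the base flow $U(y)=y$ on $[-1,1]$, with fixed wavenumbers satisfying $k^2=k_x^2+k_z^2>0$. In place of the collocation scheme of [4], we use the Galerkin discretization on divergence-free, no-slip velocity fields that are polynomials in $y$ of degree at most $p$. The dimension $n$ is then comparable to $p$. In the energy inner product, for $\mathbf u=(u,v,w)$,

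$$\langle\mathbf A\mathbf u,\mathbf u\rangle=-\frac{\|\partial_y\mathbf u\|^2+k^2\|\mathbf u\|^2}{Re}-ik_x\int_{-1}^1y|\mathbf u|^2dy-\int_{-1}^1v\bar u\,dy. \tag{22}$$

The last term has modulus at most $\|\mathbf u\|^2/2$.

We first examine $\mathbf M_\alpha$. The $l$th Dirichlet eigenvalue of $-\partial_y^2$ on three-component fields is $(\pi/2)^2\lceil l/3\rceil^2\ge\pi^2l^2/36$. Summing Eq. (22) over an orthonormal basis and using the min–max principle gives, in any coordinates,

$$\rho(|\mathbf A|)\ge\rho(\mathbf A)\ge-\frac{\operatorname{Re}\operatorname{tr}\mathbf A}n\ge\frac{\pi^2n^2}{108\,Re}-\frac12.$$

At any fixed Reynolds number and discount rate, the condition $\alpha>\rho(|\mathbf A|)$ therefore fails once the resolution is high enough.

We now apply Eq. (5). Equation (22) and the polynomial inverse inequality $\|\partial_y\mathbf u\|=O(p^2)\|\mathbf u\|$ show that every eigenvalue of $\mathbf A$ satisfies

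$$\operatorname{Re}\lambda\le\tfrac12,\qquad|\operatorname{Im}\lambda|\le|k_x|+\tfrac12,\qquad|\lambda|\le\frac{O(n^4)+k^2}{Re}+|k_x|+\tfrac12.$$

Whenever $\mathbf A-\alpha\mathbf I$ has stability margin $a$, statement (i) applies with

$$\zeta=\frac a{a+|k_x|+1/2}.$$

For fixed $\alpha>1/2$ we may take $a=\alpha-1/2$. Then $O(n\varepsilon^{-1}\log(n/\varepsilon))$ geometric horizons certify every entry of $\mathbf C_\alpha$ to relative accuracy $\varepsilon$. The constant depends only on $\alpha$ and the wavenumbers, uniformly in $Re\ge1$ and in the resolution.

For smaller $\alpha$, including $\alpha=0$ for a stable discretization, we take $a$ to be the actual stability margin. With the random horizons of (ii), a small margin then enters the count only through $\log(1/a)$.

## 6 Conclusions

We have replaced the one-sided global causality bound of LOCA by a two-sided bound of any prescribed relative accuracy. It applies at every discount rate above the spectral abscissa, accounts for cancellation between pathways, and does not depend on the conditioning of the eigenvectors. At fixed accuracy, the number of horizons needed to serve all operators is $n\log^2(n\kappa)$, up to powers of $\log n$ and $\log\log\kappa$. Cumulative influence can be approximated in randomized polynomial time, in contrast to the transient peak [12], although evaluating it to high precision is #P-hard.

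The bound requires many matrix exponentials, whereas $\mathbf M_\alpha$ requires one inversion. The constants are worst-case values, and no numerical tests are reported here. Statement (i) is explicit, but its cost grows with the inverse damping ratio. It remains open whether a deterministic method can match the running time in (v) for arbitrarily light damping.
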